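# Solving the Supersymmetric and Strong CP Problems with an Abelian Horizontal Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abelian horizontal symmetries with spontaneous CP violation are known to suppress the supersymmetric phases to $\phi_A\sim\lambda^6$ and $\phi_B\sim\lambda^8$, where $\lambda\approx0.2$. We construct a Froggatt–Nielsen model, with the same number of singlets, in which $\phi_A=O(\lambda^{12})$ and $\phi_B=O(\lambda^{16})$. These bounds hold to all orders in perturbation theory, with non-degenerate squarks and with Planck-suppressed operators included. The symmetry has no QCD anomaly, and the strong CP phase is of order $10^{-11}$–$10^{-10}$ at small $\tan\beta$, without an axion. We also show that the exponent 12 is optimal for Abelian models with generic soft terms.

## 1. Introduction

The supersymmetric Standard Model has three kinds of flavor-diagonal CP violation. Two arise from the soft terms [1]: the phases $\phi_A$ of the trilinear couplings, and the phase $\phi_B$ of the Higgs bilinear $m_{12}^2$ relative to $\mu$. The third is

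$$\bar\theta=\theta+\arg\det(M^uM^d)+3\arg M_3 ,\tag{1.1}$$

where $M_3$ is the gluino mass. The bound on the neutron electric dipole moment $d_N$ [2] requires $|\bar\theta|\lesssim10^{-10}$.

An Abelian horizontal symmetry can explain the quark mass hierarchy [3] and align squarks with quarks [4]. Nir and Rattazzi [5] showed that it can also give $\phi_A\sim\lambda^6$ and $\phi_B\sim\lambda^8$, if CP is broken only by the fields that break the flavor symmetry (the flavons). Their mechanism has since been extended to leptons [6]. It does not make $\bar\theta$ small enough.

The obstacle is that non-universal soft terms regenerate $\bar\theta$ at one loop [7]. Supersymmetric solutions based on spontaneous CP violation therefore usually assume flavor-blind supersymmetry breaking [8,9]. The recent $U(1)$ model of Hor, Liu, Nakai and Otsuka [10] instead uses a split spectrum in five-dimensional no-scale supergravity, and takes the mass hierarchy as an input.

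The work closest to ours is by Barr [11,12], who proposed controlling $\bar\theta$ by alignment. In his models each Yukawa entry has a single source, so that CP violation resides in one invariant of high order. We use this idea. The toy model of [11] gives a loop correction proportional to $Jy_b^2$, where $J$ is the Jarlskog invariant. The models of [12] also suppress $K$–$\bar K$ mixing. In both papers, however, the mass hierarchy is unexplained, the tree-level determinant is made real by a chosen superpotential, and Planck-scale operators are made small by lowering the flavor scale.

In this work we remove these three limitations. We present a model in which the hierarchy comes from powers of flavons of size $\lambda$ in Planck units, and prove that

$$\phi_A=O(\lambda^{12}),\qquad \phi_B=O(\lambda^{16}),\qquad 
\bar\theta=O\!\Big(\frac{\alpha_s}{4\pi}\lambda^{12}\Big)+O(\lambda^{16}).\tag{1.2}$$

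We then show that no Abelian model with generic soft terms can improve the first exponent. Throughout, $O(\lambda^N)$ refers to the expansion in the flavon expectation values, with numerical coefficients counted as order one.

## 2. The Model

The horizontal symmetry is

$$\mathcal H=U(1)\times Z_9\times Z_{27}.\tag{2.1}$$

We label each superfield by an integer vector $n=(n_0,n_1,n_2)$. Its charges under the three factors are $n_1+n_2$, $n_2$ mod 9, and $n_0$ mod 27. A vector is neutral exactly when it is an integer combination of

$$v=(0,9,-9),\qquad w=(27,0,0).\tag{2.2}$$

There are four singlets,

$$S_0(-1,0,0),\quad S_1(0,-1,0),\quad S_2(0,0,-1),\quad Z(0,0,18).\tag{2.3}$$

The Higgs doublets are $H_u(0,0,0)$ and $H_d(-1,0,1)$. The quarks are:

| | $i=1$ | $i=2$ | $i=3$ |
|---|---|---|---|
| $Q_i$ | $(-3,0,6)$ | $(-3,5,0)$ | $(0,0,0)$ |
| $\bar u_i$ | $(11,0,-6)$ | $(4,-5,3)$ | $(0,0,0)$ |
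| $\bar d_i$ | $(11,0,-7)$ | $(9,-5,-1)$ | $(4,0,-1)$ |

Denoting the vector of a field by its name, we have

$$\sum_i(2Q_i+\bar u_i+\bar d_i)=(27,0,0)=w.\tag{2.4}$$

Thus no factor of $\mathcal H$ has a QCD anomaly.

We make two assumptions.

**(A)** CP, $\mathcal H$ and matter parity are exact. Every allowed operator appears with a real coefficient of order one, in units of $M=2.4\times10^{18}$ GeV.

**(B)** As in [5], supersymmetry breaking conserves CP and is described by a neutral spurion $\eta=\tilde m\theta^2$. It may multiply any operator, with one exception: the ratios $a:b:c$ in the singlet superpotential (5.1) do not depend on $\eta$.

The exception is automatic if a shift symmetry keeps the supersymmetry-breaking field out of the superpotential, as for the moduli of [13]. We assume neither squark degeneracy nor proportionality of the $A$-terms. We take $\tilde m\sim10$ TeV and neglect corrections suppressed by $\tilde m/M$.

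In Section 5 we show that $\epsilon_a=\langle S_a\rangle/M$ satisfy

$$|\epsilon_a|\sim\lambda,\qquad \epsilon_0\ \text{real},\qquad \varphi\equiv\arg\big[(\epsilon_1/\epsilon_2)^9\big]=O(1),\tag{2.5}$$

and that the ratios $F_{S_a}/S_a$ are real. The reality statements hold up to $O(\lambda^{16})$.

The *exponent* of a monomial is the vector whose $a$-th component counts factors of $\epsilon_a$ minus factors of $\epsilon_a^*$. Consider an operator whose fields add up to the vector $n$. Its coefficient obeys the following rules.

(i) It is a sum of monomials with exponents $n+kv+lw$, where $k$ and $l$ are integers. We call $k$ the *winding* of the monomial.

(ii) A monomial with exponent $m$ has order at least $\|m\|=|m_0|+|m_1|+|m_2|$ in $\lambda$. In the superpotential, all components of $m$ must be non-negative.

The Yukawa matrices, with real coefficients omitted, are then

$$Y^u\sim\begin{pmatrix}\epsilon_0^8&\epsilon_0\epsilon_1^4&\epsilon_0^{24}\epsilon_2^6\\0&\epsilon_0\epsilon_2^3&\epsilon_0^{24}\epsilon_1^5\\0&0&1\end{pmatrix},\qquad
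Y^d\sim\begin{pmatrix}\epsilon_0^7&0&\epsilon_2^6\\0&\epsilon_0^5&\epsilon_1^5\\0&0&\epsilon_0^3\end{pmatrix}.\tag{2.6}$$

The entries below the diagonal vanish because they have $n_1+n_2<0$. The entry $Y^d_{12}$ has $n_1+n_2=1$ and $n_2=6$ mod 9, which no holomorphic monomial can match. The remaining entries have $n_1+n_2<9$, so their powers of $\epsilon_1$ and $\epsilon_2$ are unique. Higher operators only multiply them by real series in $\epsilon_0^{27}$.

Eq. (2.6) gives

$$(y_u,y_c,y_t)\sim(\lambda^8,\lambda^4,1),\qquad (y_d,y_s,y_b)\sim(\lambda^7,\lambda^5,\lambda^3),$$

$$|V_{us}|\simeq\Big|\frac{Y^u_{12}}{Y^u_{22}}\Big|\sim\lambda,\qquad 
|V_{ts}|\simeq\Big|\frac{Y^d_{23}}{Y^d_{33}}\Big|\sim\lambda^2,\qquad 
|V_{td}|\simeq\Big|\frac{Y^d_{13}}{Y^d_{33}}\Big|\sim\lambda^3,$$

$$|J|\simeq\frac1{y_b^2}\Big|\,{\rm Im}\,\frac{Y^u_{12}Y^d_{23}Y^{d*}_{13}}{Y^u_{22}}\Big|\simeq|V_{us}V_{ts}V_{td}\sin\varphi| .\tag{2.7}$$

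This is the observed pattern at small $\tan\beta$. The nine leading coefficients and $\varphi$ fix the ten quark observables independently. The measured $J$ corresponds to $|\sin\varphi|\approx0.4$.

The matrix $Y^d$ has the alignment form singled out by Nir and Raz [14]. For the generation pairs $(12,13,23)$, it is diagonalized by left-handed angles $(\lambda^5,\lambda^3,\lambda^2)$ and right-handed angles $(\lambda^7,\lambda^7,\lambda^4)$. By rule (ii), the off-diagonal squark masses are smaller: $(\lambda^7,\lambda^9,\lambda^8)$ for $Q$ and $(\lambda^9,\lambda^{13},\lambda^{10})$ for $\bar d$. All six down-sector gluino mixing angles therefore sit at the lower bounds derived in [14].

It is convenient to rephase each quark and Higgs field by the phase of $\epsilon_0^{n_0}\epsilon_1^{n_1}\epsilon_2^{n_2}$, using the vectors listed above. In the new basis, **a term of winding $k$ is a real number times $e^{ik\varphi}$**. The only complex Yukawa entry is $Y^u_{12}$, which has $k=1$. By (2.4), the rephasing shifts $\theta$ by $\arg\epsilon_0^{27}$, which vanishes mod $\pi$.

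The bilinear $H_uH_d$ has vector $(-1,0,1)$. Hence $\mu$ and $m_{12}^2$ arise from the Kähler potential [15]:

$$\mu\sim\tilde m\,\epsilon_0^*\epsilon_2,\qquad m_{12}^2\sim\tilde m^2\epsilon_0^*\epsilon_2 .\tag{2.8}$$

The superpotential contribution to $\mu$ is $M\epsilon_0^{26}\epsilon_2$. It has the same phase, and is smaller by (5.3).

## 3. The Supersymmetric Phases

### 3.1 Flavor singlets

A neutral monomial of winding $k$ has order at least $18|k|$. In $\mu$ and $m_{12}^2$, a term of winding $k\ne0$ has order at least $\|(-1,9k,1-9k)\|\ge18|k|$, while the leading term has order 2. Its relative order is therefore at least $16|k|$. The flavon $F$-terms obey the same relative bound (Section 5).

Loop corrections satisfy the same selection rules. Consequently, mod $\pi$,

$$\phi_B,\qquad \arg M_{1,2,3},\qquad \arg\langle H_uH_d\rangle\quad=\quad O(\lambda^{16}).\tag{3.1}$$

Below, a *singlet factor* means any flavor-singlet quantity whose terms of winding $k$ have order at least $16|k|$. We count $\tan\beta$ as a real number of order one.

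### 3.2 Chirality-changing matrices

The phases $\phi_A$ need more work, because they involve inverse powers of Yukawa couplings.

For $q=u,d$, let $M^q$ be the quark mass matrix including canonical normalization, running and threshold corrections. Write $V_LM^qV_R^\dagger={\rm diag}(m_i)$. Let $\Gamma^q$ be the effective left-right squark mass matrix of [5], or the coefficient matrix of an electric or chromoelectric dipole operator at the weak scale. We remove its overall loop factor and power of $\tilde m$, and define

$$\phi_A^{q_i}=\arg\frac{(V_L\Gamma^qV_R^\dagger)_{ii}}{m_i}\pmod\pi .\tag{3.2}$$

The ratio is generically of order one. We prove in four steps that its imaginary part is $O(\lambda^{12})$, for all six quarks and at every loop order.

**Step 1: the form of a diagram.** Any diagram for $M^q_{ij}$ or $\Gamma^q_{ij}$ has an open quark or squark line from $Q_i$ to $\bar q_j$. This line contains at least one vertex proportional to an entry of $Y^q$. Cutting it there, we can write the contribution as a sum of terms

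$$s\,L_{im}\,Y^q_{mn}\,R_{nj}\,\langle H_q\rangle .\tag{3.3}$$

Here $s$ is a singlet factor, which may depend on the indices. The factors $L_{ij}$ and $R_{ij}$ are power series in $\epsilon_a$ and $\epsilon_a^*$, with exponents $Q_i-Q_j+kv+lw$ and $\bar q_j-\bar q_i+kv+lw$, respectively.

These factors collect all other Yukawa vertices, kinetic mixings and mass insertions. They contain no small denominators. Indeed, Wilson coefficients are power series in the Yukawa couplings, and squark propagators can be expanded in the off-diagonal masses whether or not the diagonal ones are degenerate.

Let $y$ be the diagonal part of $Y^q$, which is real in our basis. Define $T$ and $G$ by

$$M^q=T\,y\,\langle H_q\rangle,\qquad \Gamma^q=G\,y\,\langle H_q\rangle.\tag{3.4}$$

By (3.3), $T$ and $G$ are built from products of the three matrices $L$, $Y^qy^{-1}$ and $yRy^{-1}$.

**Step 2: an algebra that contains $T$ and $G$.** Set

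$$p^u=(-6,5,0),\qquad p^d=(-3,2,0).$$

Let $\mathcal A_q$ be the set of matrices whose $ij$ entry is a sum of terms $c\,\lambda^Ne^{ik\varphi}$, with $c$ real and

$$N\ \ge\ |p^q_i-p^q_j+12k| .\tag{3.5}$$

By the triangle inequality, $\mathcal A_q$ is closed under products. It is also closed under sums, Hermitian conjugation, and multiplication of any entry by a singlet factor. Setting $i=j$ in (3.5) shows that

$${\rm Im\,Tr}\,X=O(\lambda^{12})\quad\text{for every }X\in\mathcal A_q .\tag{3.6}$$

We now check that the three building blocks belong to $\mathcal A_q$. Their diagonal entries have order at least $18|k|$. For the off-diagonal entries, the orders are bounded below by

$$L:\quad \|Q_i-Q_j+kv\|,\qquad\qquad yRy^{-1}:\quad \|\bar q_j-\bar q_i+kv\|-|N_i-N_j|,$$

where $y_i\sim\lambda^{N_i}$. Adding $lw$ cannot lower these norms, since every $n_0$ component has modulus at most 11. The bounds and the requirement (3.5) are unchanged under $(i,j,k)\to(j,i,-k)$, so it suffices to take $i<j$:

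| $(ij;\,k)$ | $(12;0)$ | $(12;1)$ | $(13;0)$ | $(13;1)$ | $(23;0)$ | $(23;-1)$ |
|---|---|---|---|---|---|---|
| $L$ | 11 | 7 | 9 | 15 | 8 | 16 |
| $Y^uy^{-1}$ | – | 1 | 30 | – | 29 | – |
| $yRy^{-1}$, up | 17 | 7 | 9 | 15 | 8 | 10 |
| **Required in $\mathcal A_u$** | **11** | **1** | **6** | **6** | **5** | **7** |
| $Y^dy^{-1}$ | – | – | 3 | – | 2 | – |
| $yRy^{-1}$, down | 11 | 7 | 9 | 15 | 8 | 16 |
| **Required in $\mathcal A_d$** | **5** | **7** | **3** | **9** | **2** | **10** |

A dash means that the term is absent, and $Y^qy^{-1}$ has no other windings. For $L$ and $R$, each further unit of $k$ away from the tabulated pair raises the order by 18, and raises the requirement by at most 12. The table therefore covers every winding, and $T,G\in\mathcal A_q$.

**Step 3: inversion and diagonalization.** All off-diagonal orders in the table are positive. Thus $T=T_0+O(\lambda)$, with $T_0$ real, diagonal and invertible. The geometric series gives $T^{-1}\in\mathcal A_q$.

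Let $\Pi_i$ project onto the $i$-th eigenvector of $M^qM^{q\dagger}$. The matrix

$$X=T\,(y/y_3)^2\,T^\dagger\in\mathcal A_q$$

is proportional to $M^qM^{q\dagger}$. It equals ${\rm diag}(0,0,x)+O(\lambda)$ with $x>0$. Hence

$$\Pi_3=\frac1{2\pi i}\oint_{|z-x|=x/2}\frac{dz}{z-X}.$$

Expanding about ${\rm diag}(0,0,x)$ gives products of elements of $\mathcal A_q$ with real coefficients, so $\Pi_3\in\mathcal A_q$.

The matrix $T^{\dagger-1}(y_1y^{-1})^2T^{-1}$ is proportional to $(M^qM^{q\dagger})^{-1}$. The same argument applied to it gives $\Pi_1\in\mathcal A_q$. Finally, $\Pi_2=1-\Pi_1-\Pi_3$.

**Step 4: the phases.** The ratio in (3.2) is

$$\frac{(V_L\Gamma^qV_R^\dagger)_{ii}}{m_i}={\rm Tr}\big[\Pi_i\,\Gamma^q(M^q)^{-1}\big]={\rm Tr}\big[\Pi_i\,G\,T^{-1}\big].$$

This is the trace of an element of $\mathcal A_q$. By (3.6),

$$\phi_A^{q_i}=O(\lambda^{12}).\tag{3.7}$$

For $\lambda=0.2$, we have $\lambda^{12}\approx4\times10^{-9}$ and $\lambda^{16}\approx7\times10^{-12}$. The corresponding numbers in [5] are $6\times10^{-5}$ and $2\times10^{-6}$.

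## 4. The Electric Dipole Moment of the Neutron

With phases this small, the supersymmetric quark dipole moments are negligible, and $d_N$ is determined by $\bar\theta$.

Without threshold corrections, each mass matrix is the triangular matrix (2.6), multiplied by a Higgs expectation value and by wave-function factors of positive determinant. The diagonal of (2.6) is real in our basis. Eqs. (1.1) and (3.1) then give $\bar\theta=O(\lambda^{16})$ mod $\pi$. As in other solutions based on CP, we choose the signs of the real coefficients so that $\bar\theta$ is near 0 rather than $\pi$.

Threshold corrections replace $T$ by $(1+\Delta)T$. By Steps 1–3, $\Delta$ belongs to $\mathcal A_q$, and it carries at least one loop factor. The determinant acquires the phase ${\rm Im\,Tr}\ln(1+\Delta)$. Applying (3.6),

$$\bar\theta=O\!\Big(\frac{\alpha_s}{4\pi}\lambda^{12}\Big)+O(\lambda^{16}),\tag{4.1}$$

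where $\alpha_s/4\pi$ represents the largest loop factors. Standard Model contributions from lower scales are far smaller [16].

The first term of (4.1) is really present, and we can compute a representative contribution. Take

$$(\tilde m_Q^2)_{21}=\kappa\,\tilde m^2\,Y^d_{23}Y^{d*}_{13},\qquad A^u_{ij}=\tilde m\,a_{ij}Y^u_{ij},$$

with $\kappa$ and $a_{ij}$ real. Up to a sign convention, the gluino loop [17] gives

$$\delta Y^u=\frac{2\alpha_s}{3\pi}M_3\int_0^\infty\frac{x\,dx}{x+M_3^2}\,(x+\tilde m_Q^2)^{-1}A^u\,(x+\tilde m_{\bar u}^2)^{-1}.$$

For illustration, set $M_3$ and the diagonal squark masses equal to $\tilde m$. One insertion then gives

$$\delta Y^u_{2j}=-\frac{\alpha_s}{9\pi}\,\kappa\,Y^d_{23}Y^{d*}_{13}\,a_{1j}Y^u_{1j}.$$

Using $[(Y^u)^{-1}]_{12}=-Y^u_{12}/(Y^u_{11}Y^u_{22})$ and (2.7), we find

$$\big|{\rm Im\,Tr}\,[(Y^u)^{-1}\delta Y^u]\big|\simeq\frac{\alpha_s}{9\pi}\,|\kappa(a_{12}-a_{11})|\,Jy_b^2
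\approx\frac{10^{-11}}{\cos^2\beta}\,|\kappa(a_{12}-a_{11})| .\tag{4.2}$$

Here we used $\alpha_s=0.07$, $J=3\times10^{-5}$ and $y_b=0.012/\cos\beta$ at the scale $\tilde m$.

For $\tan\beta=3$, the prefactor in (4.2) is $10^{-10}$. Gluino running reduces left-handed mass insertions such as $\kappa$ by a factor of about four [14]. The Higgs phase enters (1.1) three times, and contributes about $3\lambda^{16}\approx2\times10^{-11}$ times an unknown coefficient.

We therefore expect $|\bar\theta|\sim10^{-11}$–$10^{-10}$ for $\tan\beta\lesssim5$. The powers in (4.1) are derived, but this numerical range is an estimate with order-one uncertainties. It places $d_N$ within about an order of magnitude of the present limit. Neither term decreases as $\tilde m$ grows.

## 5. The Higgs Potential

We now justify (2.5). The leading allowed singlet superpotential is

$$W=g\,\frac{S_0^{27}}{M^{24}}+\frac{Z}{M^{16}}\big(aS_1^{18}+bS_1^9S_2^9+cS_2^{18}\big).\tag{5.1}$$

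All further terms contain extra factors of $S_0^{27}$, or of $Z$ times a polynomial of degree 18.

**The phase $\varphi$.** The second term breaks CP by the mechanism of [5,18]. There is a supersymmetric minimum with $Z=0$, at which $r=(S_1/S_2)^9$ takes the value

$$r_0=\frac{-b\pm i\sqrt{4ac-b^2}}{2a}.\tag{5.2}$$

For $b^2<4ac$, this gives $|\epsilon_1|\approx|\epsilon_2|$ and $\varphi=O(1)$. We gauge the $U(1)$, and fix $|S_1|^2+|S_2|^2\approx2\lambda^2M^2$ by a Fayet–Iliopoulos term, whose size is an input.

**The flavon $S_0$.** As in other $Z_N$ flavon models [19], the soft terms fix $S_0$:

$$V=-m_0^2|S_0|^2+\Big(A_0\,g\frac{S_0^{27}}{M^{24}}+{\rm h.c.}\Big)+\Big|27g\frac{S_0^{26}}{M^{24}}\Big|^2 .$$

We take $m_0^2\sim\tilde m^2$ positive. For real $A_0\neq0$, the minimum has $S_0^{27}$ real, and a $Z_{27}$ transformation makes $S_0$ real. Balancing the first and last terms gives

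$$|\epsilon_0|\approx\Big(\frac{m_0}{27\sqrt{26}\,|g|M}\Big)^{1/25}\approx0.22\tag{5.3}$$

for $m_0=10$ TeV and $g=1$. The 25th root makes this insensitive to $A_0$ and $g$. Thus the integer 27, which cancels the anomaly, also gives the right expansion parameter. The phase of $S_0$ is fixed by a potential far stronger than that of QCD, so it is not a QCD axion.

**Auxiliary fields.** Complex flavon $F$-terms would feed phases into the soft terms [20], so we must bound them. Define

$$\rho=\ln(r/r_0),\qquad ar^2+br+c=\rho f(\rho),\qquad Z'=Zf(\rho),\qquad S_1'=e^{-i\varphi/9}S_1 .$$

Here $f(0)\ne0$, and by assumption (B) the root $r_0$ does not depend on $\eta$. The second term of (5.1) becomes $Z'S_2^{18}\rho/M^{16}$, with $\rho=\ln[(S_1'/S_2)^9/|r_0|]$.

In these variables the superpotential has real coefficients. Complex conjugation of $S_0,S_1',S_2,Z'$ defines a transformation CP$'$ that leaves the vacuum invariant. Imaginary parts of the scalar and auxiliary components can therefore come only from terms that violate CP$'$. There are three kinds.

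(i) *Kähler terms of winding $k\ne0$.* These are at most of size $M^2\lambda^{18|k|}$, compared with $M^2\lambda^2$ for the flavon kinetic terms. They induce imaginary parts of relative order $\lambda^{16|k|}$ or smaller. This is the bound used in Section 3.

(ii) *The kinetic term $|Z'|^2/|f(\rho)|^2$.* Its leading CP$'$-odd part is proportional to $|Z'|^2\,{\rm Im}\,\rho$. The fields $Z$ and $\rho$ have a supersymmetric mass

$$m_\rho\approx9\sqrt{2(4ac-b^2)}\;\lambda^{17}M\sim4\times10^7\ {\rm GeV}.$$

Let $\delta=\tilde m/m_\rho$. Soft terms source $\rho$ but not $Z$, so the equations of motion give $Z=O(\delta)\,\lambda M$ and $\rho=O(\delta^2)$. The $F$-terms carry an extra factor $\tilde m$. Substituting this solution, the CP$'$-odd term is of relative order $\delta^4$, which is $4\times10^{-15}$ for $\tilde m=10$ TeV. Allowing a factor of a few tens from the exponent 9, it stays at or below about $\lambda^{16}$ for $\tilde m\lesssim30$ TeV.

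(iii) *The terms omitted from (5.1), and Kähler terms linear in $Z$.* These are suppressed by $\tilde m/M$, or by the smaller quantity $\epsilon_0^{27}$.

Finally, a superpotential coupling of $Z$ to $H_uH_d$ would make $r_0$ depend on the Higgs fields, and would generate a complex $\mu$. In our model this coupling requires a factor $S_0^{26}$ and is negligible.

## 6. A Lower Bound on $\phi_A$

We now consider an arbitrary Abelian horizontal symmetry, continuous or discrete, with any number of flavons. We assume that the allowed soft terms have generic coefficients, and show that

$$\max\big(|\phi_A^u|,|\phi_A^d|\big)\ \gtrsim\ \min\big(Jy_b^2,\ \lambda^2y_c^2\big)\ \gtrsim\ \lambda^{12}.\tag{6.1}$$

A lower bound on dipole moments in alignment models was found in [21], conditional on new CP violation in $D$–$\bar D$ mixing. Eq. (6.1) needs only the CKM phase.

Work in a canonical basis where the symmetry is diagonal, and set $h_q=Y^qY^{q\dagger}$. Denote the eigenvectors of $h_u$ and $h_d$ by the quark names. Choose their phases so that $V_{\alpha j}=\langle\alpha|j\rangle$ has the Wolfenstein form, with $\lambda=V_{us}$.

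Let $E$ project onto the direction of $Q_1$, which is proportional to

$$|d\rangle+\zeta|s\rangle+\xi|b\rangle .$$

We assume $\zeta=O(\lambda)$ and $\xi=O(\lambda^2)$. This holds whenever the small CKM angles arise without cancellations between the two sectors.

Every Abelian symmetry allows $E$ in the squark mass matrix. It also allows the Kähler terms $(\eta+\eta^\dagger)Q^\dagger B_aQ$, where

$$B_1=y_t^2h_d-\{h_u,h_d\},\qquad B_2=y_b^2h_u-\{h_u,h_d\},\qquad B_3=y_t^2h_u-h_u^2 .$$

These generate $A$-terms $B_aY^q$. With one mass insertion, $\Gamma^q$ contains $EB_aY^q$, multiplied by free real parameters. Hence $\phi_A^u$ and $\phi_A^d$ receive contributions of size

$$b_1=\frac{{\rm Im}\langle u|B_1E|u\rangle}{y_t^2},\qquad 
b_2=\frac{{\rm Im}\langle d|B_2E|d\rangle}{y_t^2},\qquad 
b_3=\frac{{\rm Im}\langle d|B_3E|d\rangle}{y_t^2}.$$

Insert the up-type eigenvectors in $b_1$ and $b_3$, and the down-type eigenvectors in $b_2$. The third-generation terms cancel, up to factors of $y_u^2$ or $y_d^2$. The first-generation terms are real or proportional to $y_u^2$. What remains is

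$$b_1\simeq{\rm Im}\,[(h_d)_{uc}E_{cu}],\qquad 
b_2\simeq\frac{y_b^2}{y_t^2}\,{\rm Im}\,[(h_u)_{ds}E_{sd}],\qquad 
b_3\simeq y_c^2\,{\rm Im}\,[V_{cd}^*E_{cd}].$$

Both $(h_d)_{uc}/y_b^2$ and $(h_u)_{ds}/y_t^2$ are $O(\lambda^5)$. Both have imaginary part $-(J/\lambda)[1+O(\lambda^2)]$. Up to $O(\lambda^3)$, we also have $E_{cu}=E_{cd}=\zeta-\lambda$ and $E_{sd}=\zeta$. The real part of $\zeta$ thus cancels in the difference $b_1-b_2$:

$$b_1-b_2=Jy_b^2+O(\lambda^5y_b^2)\,{\rm Im}\,\zeta+O(\lambda^8y_b^2),\tag{6.2}$$

$$b_3=-\lambda y_c^2\,{\rm Im}\,\zeta+O(\lambda^4y_c^2).\tag{6.3}$$

Recall that $J\sim\lambda^6$. If $|{\rm Im}\,\zeta|$ is below a sufficiently small constant times $\lambda$, then (6.2) gives $|b_1|+|b_2|\ge Jy_b^2/2$. Otherwise, (6.3) gives $|b_3|\gtrsim\lambda^2y_c^2$.

In either case, the contribution can be removed only by tuning independent coefficients. Since $y_b\gtrsim\lambda^3$ and $y_c\gtrsim\lambda^4$, this proves (6.1). Our model has $\zeta\sim\lambda^5$ and $b_1\simeq Jy_b^2$, so it attains the bound.

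## 7. Conclusions

Under assumptions (A) and (B), one Abelian symmetry with four singlets has the following consequences:

(a) It produces the quark mass and mixing hierarchies, a CKM phase of order one, and a $\mu$-term proportional to $\tilde m$.

(b) It aligns the down squarks as precisely as the bounds of [14] permit.

(c) It gives $\phi_A=O(\lambda^{12})$ and $\phi_B=O(\lambda^{16})$, doubling both exponents of [5]. The first exponent is optimal. We make no such claim for the second.

(d) It gives $|\bar\theta|$ of order $10^{-11}$–$10^{-10}$ at small $\tan\beta$, without an axion, extra quarks, squark degeneracy or a split spectrum.

Three features of the charges are responsible:

(i) The Yukawa entries are monomials, and the lowest complex flavon invariant, $\epsilon_1^9\epsilon_2^{*9}$, has degree 18.

(ii) Mixing with the third generation occurs in the down sector, so that $J$ is accompanied by $y_b^2$.

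(iii) The anomaly vector (2.4) is a power of a single flavon, and the potential makes that power real.

The model has limitations. With $\tilde m\sim10$ TeV the weak scale is tuned, and $\tan\beta\approx3$ requires a pseudoscalar Higgs mass near $0.4\,\tilde m$. We have not constructed the supersymmetry-breaking sector or studied the cosmology. We have also not specified the leptons, or the colorless fields that cancel the non-QCD anomalies. The proof assumes that these leave the low-energy couplings as power series in the flavons.

Finally, the margin on $\bar\theta$ is modest. A bound on $d_N$ two orders of magnitude below the present one would exclude the model as an untuned solution of the strong CP problem.

## References

[1] M. Dugan, B. Grinstein and L. Hall, Nucl. Phys. B255 (1985) 413.

[2] C. Abel et al., Phys. Rev. Lett. 124 (2020) 081803.

[3] C.D. Froggatt and H.B. Nielsen, Nucl. Phys. B147 (1979) 277.

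[4] Y. Nir and N. Seiberg, Phys. Lett. B309 (1993) 337; M. Leurer, Y. Nir and N. Seiberg, Nucl. Phys. B420 (1994) 468.

[5] Y. Nir and R. Rattazzi, Phys. Lett. B382 (1996) 363, hep-ph/9603233.

[6] D. Aloni, P. Asadi, Y. Nakai, M. Reece and M. Suzuki, arXiv:2104.02679; Y. Nakai, M. Reece and M. Suzuki, arXiv:2107.10268.

[7] M. Dine, R. Leigh and A. Kagan, Phys. Rev. D48 (1993) 2214.

[8] G. Hiller and M. Schmaltz, Phys. Lett. B514 (2001) 263.

[9] F. Feruglio, M. Parriciatu, A. Strumia and A. Titov, arXiv:2406.01689. For a recent modular construction that also addresses the mass hierarchy, see X.-G. Liu, M. Ratz and A. Stewart, arXiv:2608.13796.

[10] S. Hor, F. Liu, Y. Nakai and H. Otsuka, arXiv:2612.10254.

[11] S.M. Barr, hep-ph/9612396.

[12] S.M. Barr, hep-ph/9705265.

[13] K. Choi, Phys. Rev. Lett. 72 (1994) 1592.

[14] Y. Nir and G. Raz, hep-ph/0206064.

[15] G.F. Giudice and A. Masiero, Phys. Lett. B206 (1988) 480; Y. Nir, Phys. Lett. B354 (1995) 107.

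[16] J. Ellis and M.K. Gaillard, Nucl. Phys. B150 (1979) 141; I.B. Khriplovich, Phys. Lett. B173 (1986) 193.

[17] L.J. Hall, R. Rattazzi and U. Sarid, Phys. Rev. D50 (1994) 7048.

[18] K.S. Babu and S.M. Barr, Phys. Rev. Lett. 72 (1994) 2831.

[19] T. Higaki and J. Kawamura, arXiv:1911.09127. Discrete symmetries were used to fix flavon phases for the strong CP problem by S. Antusch, M. Holthausen, M.A. Schmidt and M. Spinrath, arXiv:1307.0710.

[20] S. Abel, S. Khalil and O. Lebedev, Phys. Rev. Lett. 89 (2002) 121601; G.G. Ross and O. Vives, Phys. Rev. D67 (2003) 095013.

[21] W. Altmannshofer, A.J. Buras and P. Paradisi, arXiv:1001.3835.
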